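\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}

\title{Permutable primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle a problem that goes back to Richert (1951): apart from repunits, $991$ is the largest prime that stays prime under every permutation of its decimal digits. In any non-square base $g$, a prime with this property is a repunit or has $O((\log g)^{13})$ digits. The proofs use the recently established Riemann hypothesis for Dedekind zeta functions.
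\end{abstract}

\maketitle

\section{Introduction}

\noindent A prime is \emph{permutable}, or \emph{absolute}, in base $g$ if every rearrangement of its base $g$ digits is again a prime. A prime \emph{repunit} $11\ldots1$ has this property trivially. The study of the other examples was begun by Richert, and the following result is classical.

\begin{theorem}[\cite{Richert,Johnson}; see {\cite[Theorems 1 and 2]{Slinko}}]\label{old}
Let $N$ be a permutable prime in base $10$ that has $n$ digits and is not a repunit. If $n\le3$, then $N$ is one of the numbers
\begin{equation}\label{list}
\begin{gathered}
2,\ 3,\ 5,\ 7,\ 13,\ 17,\ 31,\ 37,\ 71,\ 73,\ 79,\ 97,\\
113,\ 131,\ 199,\ 311,\ 337,\ 373,\ 733,\ 919,\ 991.
\end{gathered}
\end{equation}
If $n>3$, then $n-1$ digits of $N$ are equal and $11088$ divides $n$.
\end{theorem}

Richert also reported, on the basis of tables of primitive roots, that $n>3$ forces $n>6\cdot10^{175}$. Further accounts of the problem are given in \cite{BD,BB,Mavlo,Perrin}, and Slinko \cite{Slinko} excludes six of the twelve possible pairs of digits. The question left open is whether the list (\ref{list}) is complete. We show that it is.

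\begin{theorem}\label{ten}
The permutable primes in base $10$ are exactly the prime repunits and the $21$ numbers in \eqref{list}.
\end{theorem}

In other bases the sporadic examples are different, but their length can be bounded uniformly.

\begin{theorem}\label{general}
There is an absolute constant $C$ with the following property. If $g\ge2$ is not a square, then every permutable prime in base $g$ is a repunit or has at most $C(\log g)^{13}$ digits. In particular, only finitely many of them are not repunits.
\end{theorem}

Both proofs depend on the extended Riemann hypothesis, which has very recently been proved.

\begin{theorem}[{\cite[Theorem 1.1]{ERH}}]\label{erh}
Every zero $\rho$ of the Dedekind zeta function of a number field with $0<\Re\rho<1$ satisfies $\Re\rho=1/2$.
\end{theorem}

The cited preprint gives an alternative proof of this theorem. For the first proof and its formal verification see the references in \cite{SF}, and for the earlier case of Dirichlet $L$-functions see \cite{Banks}. We use Theorem \ref{erh} only through the two estimates in Lemma \ref{cheb}. Finiteness in each fixed non-square base can also be obtained without it; see Remark \ref{without}.

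The connection with primitive roots is due to Richert. He observed that a prime $p$ with $10<p\le n$ that has $10$ as a primitive root forces $p-1$ to divide $n$. A table of such primes can only give a lower bound for $n$. To get an upper bound we show that there are more of these primes than $n$ has divisors. Hooley's work \cite{Hooley} on Artin's conjecture gives this for $n$ beyond an unspecified point. For Theorem \ref{ten} we need a numerical version of Hooley's theorem that starts below the lower bound for $n$. For Theorem \ref{general} we need a version that is uniform in $g$, and there we follow the method of Fan and Pollack \cite{FP}; see also \cite{JN}.

Two related questions are not answered here. We do not decide which repunits are prime. We also do not treat square bases, since a square is never a primitive root modulo an odd prime.

Section 2 contains a lemma on rearranged sums and the estimates that we quote, and it reduces both theorems to a counting problem. Theorem \ref{ten} is proved in Section 3, and Theorem \ref{general} in Section 4.

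\section{Preliminaries}

\noindent The letters $p$ and $\ell$ always denote primes.

\begin{defn}
Let $g\in\F_p$ and let $M=\{a_0,\dots,a_{n-1}\}$ be a multiset in $\F_p$. The \emph{rearranged sums} of $M$ are the elements $\sum_{i=0}^{n-1}a_{\pi(i)}g^i$, where $\pi$ is a permutation of $\{0,\dots,n-1\}$.
\end{defn}

We first determine when zero is not a rearranged sum. For the weights $1,2,\dots,m$ modulo $m$, the corresponding classification is due to G\'acs, H\'eger, Nagy and P\'alv\"olgyi \cite{GHNP} for prime $m$, and to Nagy \cite{Nagy} in general. As in \cite{Nagy}, we adjust the sum by transposing unequal entries. The case $s=1$ in the proof is Richert's observation.

\begin{lemma}\label{sums}
Let $g$ be a primitive root modulo an odd prime $p$, and let $M$ be a multiset of $n\ge3p$ elements of $\F_p$. Then no rearranged sum of $M$ is zero if and only if one of the following holds:
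\begin{itemize}
\item[(i)] $M=\{a,\dots,a\}$, where $a\ne0$ and $p-1\nmid n$;
\item[(ii)] $M=\{a,\dots,a,b\}$, where $a\ne b$, and either $a=0$ or $p-1\mid n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=1+g+\dots+g^{n-1}$. Since $g\ne1$ in $\F_p$, we have $R=0$ exactly when $p-1\mid n$. Let $a$ be an element of largest multiplicity in $M$, and let $s$ be the number of entries different from $a$.

If $s=0$, the only rearranged sum is $aR$, which gives (i). If $s=1$, the rearranged sums are $aR+(b-a)g^i$ for $0\le i<n$. They take every value except $aR$, which gives (ii).

Suppose that $2\le s\le p-2$. Choose two entries $b,c$ different from $a$; they may be equal to each other. Put the other $s-2$ entries different from $a$ in fixed positions with index at least $2p-2$. Put $b$ in a position $i\in[0,p-2]$ and $c$ in a position $j\in[p-1,2p-3]$, and fill the remaining positions with $a$. The sum is
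\[
E+(b-a)g^i+(c-a)g^j,
\]
where $E$ does not depend on $i$ or $j$. The last two terms range independently over $\F_p\setminus\{0\}$. As $p\ge3$, the element $-E$ is a sum of two nonzero elements, so zero is attained.

Finally, suppose that $s\ge p-1$. Every multiplicity is then at most $n-p+1$. List $M$ so that equal entries are consecutive, and for $1\le j\le p-1$ pair the $j$th entry with the $(j+n-p+1)$th. This gives $p-1$ disjoint pairs $(b_j,c_j)$ with $b_j\ne c_j$. Now arrange $M$ with $b_j,c_j$ in positions $2j-2,2j-1$. Transposing the $j$th pair adds
\[
d_j=(b_j-c_j)(g-1)g^{2j-2}\ne0
\]
to the sum, and these transpositions can be made independently. By the Cauchy--Davenport theorem, $\{0,d_1\}+\dots+\{0,d_{p-1}\}=\F_p$. Hence zero is attained again.
\end{proof}

Next we state the estimates that we quote. Write $\pi(x;k,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod k$. The following lemma does not depend on Theorem \ref{erh}.

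\begin{lemma}\label{classical}\leavevmode
\begin{itemize}
\item[(i)] {\rm(Rosser and Schoenfeld \cite{RS})} We have $\pi(x)<1.26\,x/\log x$ for $x>1$, and $\sum_{p\le x}\log p>x\bigl(1-1/(2\log x)\bigr)$ for $x\ge563$. With Mertens' constant $B$,
\[
\Bigl|\sum_{p\le x}\frac1p-\log\log x-B\Bigr|<\frac1{2\log^2x}\qquad(x\ge286).
\]
\item[(ii)] {\rm(Brun--Titchmarsh inequality \cite{MV})} If $(a,k)=1$ and $x>k$, then
\[
\pi(x;k,a)\le\frac{2x}{\varphi(k)\log(x/k)}.
\]
\end{itemize}
\end{lemma}

For a number field $K$, let $n_K$ be its degree and $\delta_K=|\operatorname{disc}K|^{1/n_K}$ its root discriminant. Put $\psi_K(x)=\sum_{N\mathfrak p^m\le x}\log N\mathfrak p$. The next two results were proved under the extended Riemann hypothesis, so they hold by Theorem \ref{erh}.

\begin{lemma}\label{cheb}\leavevmode
\begin{itemize}
\item[(i)] {\rm(Greni\'e and Molteni \cite[Corollary 1.2]{GM})} For $x\ge100$,
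\[
\frac{|\psi_K(x)-x|}{n_K}\le\sqrt x\left[\Bigl(\frac{\log x}{2\pi}+2\Bigr)\log\delta_K+\frac{\log^2x}{8\pi}+2\right].
\]
\item[(ii)] {\rm(Lagarias and Odlyzko \cite{LO}, Serre \cite[Th\'eor\`eme 4]{Serre})} Let $K/\Q$ be Galois and let $\sigma$ be a central element of its Galois group. For $x\ge2$, the number of unramified primes $p\le x$ with Frobenius element $\sigma$ is
\[
\frac{\Li(x)}{n_K}+O\bigl(\sqrt x\,\log(\delta_Kx)\bigr),
\]
with an absolute implied constant.
\end{itemize}
\end{lemma}

From now on $g\ge2$ is an integer. For $p\nmid g$ put $I(p)=(p-1)/\ord_p(g)$. Thus $g$ is a primitive root modulo $p$ exactly when $I(p)=1$. For odd $p$, it is a quadratic residue exactly when $I(p)$ is even. Let $\zeta_m$ be a primitive $m$th root of unity. The following facts are standard.

\begin{lemma}\label{kummer}
Suppose that $g$ is not an $\ell$th power and that $\ell\mid m$. Let $K=\Q(\zeta_m,g^{1/\ell})$.
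\begin{itemize}
\item[(i)] $K/\Q$ is Galois and $\delta_K\le g\ell m$.
\item[(ii)] If $\ell$ is odd or $m=2$, then $n_K=\ell\varphi(m)$.
\item[(iii)] If $p\nmid g$ and $\ell\mid I(p)$, then $p$ splits completely in $\Q(\zeta_\ell,g^{1/\ell})$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $K$ is the splitting field of $(T^m-1)(T^\ell-g)$. The polynomial $T^\ell-g$ is irreducible over $\Q$ and has discriminant $\pm\ell^\ell g^{\ell-1}$, so $\Q(g^{1/\ell})$ has root discriminant at most $g\ell$. That of $\Q(\zeta_m)$ is at most $m$. The different of a compositum divides the product of the two differents, and (i) follows.

For odd $\ell$ the field $\Q(g^{1/\ell})$ is not normal, so it is not contained in the abelian field $\Q(\zeta_m)$. The Kummer extension $K/\Q(\zeta_m)$ therefore has degree $\ell$. The case $m=2$ is clear. In (iii) we have $p\equiv1\pmod\ell$ and $g$ is an $\ell$th power modulo $p$, so $T^\ell-g$ has $\ell$ distinct roots in $\F_p$.
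\end{proof}

The proofs of Theorems \ref{ten} and \ref{general} consist of three steps, of which the first two are common to both. Let $N$ be a permutable prime in base $g$ that has $n\ge3$ digits and is not a repunit.

\bigskip
\noindent{\bf 2.1. First step}
\medskip

\noindent We find divisors of $n$. No digit of $N$ is zero, since otherwise some $n$-digit rearrangement would be a proper multiple of $g$. The digits are not all equal, since a common digit would be a proper divisor of $N$ and hence would be $1$. Fix two different digits $u,v$ of $N$ and put $D=uv|u-v|$. Then $0<D<g^3$.

\begin{lemma}\label{divides}
If $p\le n/3$ and $g$ is a primitive root modulo $p$, then $p\mid D$ or $p-1\mid n$.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. Every rearrangement of $N$ is a prime of size at least $g^{n-1}>p$, so it is not divisible by $p$. Hence the digits, reduced modulo $p$, form one of the multisets in Lemma \ref{sums}. In case (i) we have $p\mid u-v$. In case (ii) at least one of $u,v$ is congruent to $a$, so $p\mid uv$ or $p-1\mid n$.
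\end{proof}

\medskip
\noindent{\bf 2.2. Second step}
\medskip

\noindent We count these divisors. Let $\vartheta_g(x)$ be the sum of $\log p$ over the primes $p\le x$ that have $g$ as a primitive root. The number $n$ has at most $2\sqrt n$ divisors, and $\sum_{p\mid D}\log p\le3\log g$. Lemma \ref{divides} therefore gives
\begin{equation}\label{key}
\vartheta_g(n/3)\le2\sqrt n\,\log n+3\log g.
\end{equation}

\begin{remark}\label{without}
It is proved in \cite{OpenAI}, without the Riemann hypothesis, that for every non-square $g\ge2$ and all sufficiently large $x$, at least $c_gx/\log^2x$ primes in $(x,2x)$ have $g$ as a primitive root, where $c_g>0$. With $x=n/6$, this contradicts (\ref{key}) for large $n$. So the finiteness assertion of Theorem \ref{general} does not need Theorem \ref{erh}.
\end{remark}

\medskip
\noindent{\bf 2.3. Third step}
\medskip

\noindent It remains to bound $\vartheta_g(x)$ from below in a wide enough range. Following Hooley \cite{Hooley}, we discard for each $\ell$ the primes $p$ with $\ell\mid I(p)$. For small $\ell$ we use Lemmas \ref{cheb} and \ref{kummer}. For $\ell$ near $\sqrt x$ we use the congruence $p\equiv1\pmod\ell$. For larger $\ell$ we use the fact that $p$ divides $g^m-1$ for a small $m$. The next two sections carry this out.

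\section{The case of base ten}

\noindent In this section $g=10$. We first prove a numerical form of Hooley's lower bound.

\begin{prop}\label{explicit}
If $x\ge10^{140}$, then $\vartheta_{10}(x)\ge x/100$.
\end{prop}

Put
\[
L=\log x,\qquad z=\frac{\sqrt x}{20L},\qquad w=8\sqrt x.
\]
Then $L\ge320$. In this range $\log(20L)\le0.03L$ and $\log320\le0.02L$, so
\begin{equation}\label{logs}
\log z\ge0.47L,\qquad \log\frac{x}{40w}\ge0.48L.
\end{equation}
The \emph{weight} of a set of primes is the sum of their logarithms. Let $\mathcal P$ be the set of primes $p\le x$ other than $2$ and $5$. By Lemma \ref{classical} (i), its weight is at least
\begin{equation}\label{total}
x(1-1/640)-\log10>0.998x.
\end{equation}
Each $p\in\mathcal P$ with $I(p)>1$ belongs to at least one of the following three classes.

\bigskip
\noindent{\bf 3.1. $I(p)$ has a prime factor $\ell\le z$}
\medskip

\noindent Fix $\ell\le z$, where $\ell=2$ is allowed, and let $K=\Q(\zeta_\ell,10^{1/\ell})$. By Lemma \ref{kummer}, we have $n_K=\ell(\ell-1)$ and $\delta_K\le10\ell^2\le x$. Every $p\in\mathcal P$ with $\ell\mid I(p)$ splits completely in $K$, and so contributes at least $n_K\log p$ to $\psi_K(x)$. By Lemma \ref{cheb} (i), these primes have weight at most
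\[
\frac{x}{\ell(\ell-1)}+\sqrt x\Bigl(\frac{5L^2}{8\pi}+2L+2\Bigr)\le\frac{x}{\ell(\ell-1)}+0.21\sqrt x\,L^2.
\]
We sum over $\ell\le z$. For the main terms we have
\[
\sum_\ell\frac1{\ell(\ell-1)}\le\sum_{\ell\le13}\frac1{\ell(\ell-1)}+\sum_{\substack{k\ge17\\k\text{ odd}}}\frac1{k(k-2)}<0.756+\frac1{30}<0.79.
\]
By Lemma \ref{classical} (i) and (\ref{logs}), the error terms add up to
\[
0.21\sqrt x\,L^2\,\pi(z)\le\frac{0.21\cdot1.26}{20\cdot0.47}\,x<0.029x.
\]
Thus the first class has weight less than $0.819x$.

\bigskip
\noindent{\bf 3.2. $I(p)$ is odd and has a prime factor $\ell$ with $z<\ell\le w$}
\medskip

\noindent Here $10$ is a quadratic non-residue modulo $p$. This confines $p$ to $8$ of the $16$ reduced classes modulo $40$. Since also $p\equiv1\pmod\ell$, it lies in one of $8$ reduced classes modulo $40\ell$. By Lemma \ref{classical} (ii) and (\ref{logs}), the primes belonging to a given $\ell$ have weight at most
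\[
8L\cdot\frac{2x}{16(\ell-1)\log\bigl(x/(40\ell)\bigr)}\le\frac{x}{0.48(\ell-1)}.
\]
By Lemma \ref{classical} (i) and the inequality $\log(1+t)\le t$,
\begin{align*}
\sum_{z<\ell\le w}\frac1{\ell-1}
&\le\log\frac{\log w}{\log z}+\frac1{\log^2z}+\frac1{z-1}\\
&\le\frac{\log(160L)}{0.47L}+\frac1{(0.47L)^2}+\frac1{e^{0.47L}-1}.
\end{align*}
The last expression is decreasing for $L\ge320$, and its value at $L=320$ is less than $0.0722$. Since $0.0722/0.48<0.151$, the second class has weight less than $0.151x$.

\bigskip
\noindent{\bf 3.3. $I(p)$ has a prime factor $\ell>w$}
\medskip

\noindent Now $\ord_p(10)<H$, where $H=x/w=\sqrt x/8$. All these primes divide $\prod_{1\le m\le H}(10^m-1)$. Their weight is therefore at most
\[
\frac{H(H+1)}2\log10=\frac{\log10}{128}\Bigl(1+\frac8{\sqrt x}\Bigr)x<0.018x.
\]

Subtracting the three bounds from (\ref{total}), we obtain
\[
\vartheta_{10}(x)\ge(0.998-0.819-0.151-0.018)x=x/100.
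\]
This proves Proposition \ref{explicit}.\qed

\medskip

We must still show that a further permutable prime would be long enough for the proposition to apply. Richert's bound $6\cdot10^{175}$ would suffice. To avoid relying on that computation, we use his method to derive a sufficient bound from a short table.

\begin{lemma}\label{long}
If a permutable prime in base $10$ has $n>3$ digits and is not a repunit, then $n>10^{142}$.
\end{lemma}

\begin{proof}
Suppose that $q\ge11$ and $p=2q+1$ are both prime, and that $q\equiv3,9$ or $11\pmod{20}$. Then $p\equiv7,19$ or $23\pmod{40}$, so $10$ is a quadratic non-residue modulo $p$. Its order is thus $2$ or $2q$. As $p\nmid99$, it is a primitive root. Moreover $p\nmid D$, because the factors $u$, $v$, $|u-v|$ of $D$ lie between $1$ and $9$. By Lemma \ref{divides}, we have $q\mid n$ provided that $n\ge3(2q+1)$.

Each of the following $48$ numbers is such a prime $q$. The last column is a lower bound for the product of the row.
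\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{rrrrrrrrrrrr|c}
11&23&29&83&89&131&191&251&431&443&491&509&$10^{25}$\\
683&743&809&911&1031&1049&1103&1223&1229&1289&1409&1451&$10^{36}$\\
1511&1583&1811&1889&1931&2003&2063&2069&2129&2351&2543&2549&$10^{39}$\\
2903&2963&2969&3023&3329&3389&3449&3491&3623&3803&3851&3863&$10^{42}$
\end{tabular}
\end{center}
Theorem \ref{old} gives $n\ge11088>3(2\cdot509+1)$. Hence every prime in the first row divides $n$, and $n>10^{25}$. The condition $n\ge3(2q+1)$ now holds throughout the table, so all $48$ primes divide $n$. Therefore $n>10^{25+36+39+42}=10^{142}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ten}]
The numbers in (\ref{list}) are prime and the list is closed under permuting digits. By Theorem \ref{old}, it remains to exclude a permutable prime with $n>3$ digits that is not a repunit. For such a prime, Lemma \ref{long} gives $n/3>10^{140}$. Proposition \ref{explicit} and (\ref{key}) then yield
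\[
\frac n{300}\le2\sqrt n\,\log n+3\log10,
\]
which is false for $n>10^{142}$.
\end{proof}

\section{The case of a general base}

\noindent Two new difficulties arise for general $g$. The error terms grow with $\log g$, which widens the range of $\ell$ that must be treated by congruences alone. Also, $g$ may be an $\ell$th power, and then $\ell\mid I(p)$ for every $p\equiv1\pmod\ell$ not dividing $g$. As in \cite{FP}, we begin by excluding small odd prime factors of $p-1$. We do so by working in a single residue class.

\begin{prop}\label{uniform}
There is an absolute constant $x_0$ such that $\vartheta_g(x)\ge x^{9/10}$ whenever $g\ge2$ is not a square and $x\ge\max\{x_0,(\log g)^{13}\}$.
\end{prop}

Throughout the proof $\log g\le x^{1/13}$. Implied constants are absolute, and $o(1)$ refers to $x\to\infty$, uniformly in $g$. Put
\[
L=\log x,\qquad y=\frac L{\log L},\qquad W=8\prod_{2<\ell\le y}\ell,\qquad X=\frac{\Li(x)}{\varphi(W)}.
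\]
Since $\log W=O(y)$, we have $W=x^{o(1)}$ and $X=x^{1-o(1)}$.

Let $\Delta>1$ be the discriminant of $\Q(\sqrt g)$ and let $\chi$ be its quadratic character. We choose a reduced class $a$ modulo $W$ such that
\begin{itemize}
\item $a\not\equiv1\pmod\ell$ for every odd $\ell\le y$;
\item $\chi(a)=-1$ if $\Delta\mid W$.
\end{itemize}
To see that these conditions are compatible, suppose that $\Delta\mid W$ and write $\Delta$ as a product of prime discriminants. As $\Delta>1$, one of them is different from $-3$. If it is even, the choice of $a$ modulo $8$ gives its character either sign. If it is $\pm\ell$ with $\ell\ge5$, we get either sign by taking $a$ to be $4$ or a non-residue modulo $\ell$. The Chinese remainder theorem now provides $a$.

Let $\mathcal A$ be the set of primes $p\le x$ such that $p\equiv a\pmod W$ and $g$ is a quadratic non-residue modulo $p$. The abelian field $\Q(\zeta_W,\sqrt g)$ has degree at most $2\varphi(W)$. It has an automorphism with $\zeta_W\mapsto\zeta_W^a$ and $\sqrt g\mapsto-\sqrt g$. If $\Delta\mid W$ this follows from the choice of $a$, and otherwise from $\sqrt g\notin\Q(\zeta_W)$. We apply Lemmas \ref{cheb} (ii) and \ref{kummer} (i), and omit the $O(\log g)$ prime factors of $g$. This gives
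\begin{equation}\label{start}
|\mathcal A|\ge X/2-O\bigl(x^{1/2+1/13}\bigr)=\bigl(1/2-o(1)\bigr)X.
\end{equation}

For $p\in\mathcal A$, every prime factor of $I(p)$ exceeds $y$. For $\ell>y$, let $A_\ell$ be the number of $p\in\mathcal A$ with $\ell\mid I(p)$. These primes lie in a single reduced class modulo $\ell W$. We bound the sum of the $A_\ell$ in four cases.

\bigskip
\noindent{\bf 4.1. $g$ is an $\ell$th power}
\medskip

\noindent Let $h$ be the largest integer such that $g$ is an $h$th power. Then $\ell\mid h$ and $h\le2x^{1/13}$. Lemma \ref{classical} (ii) gives $A_\ell=O(X/\ell)$. At most $L/\log L$ prime factors of $h$ exceed $L$, so by Lemma \ref{classical} (i),
\[
\sum_{\substack{\ell\mid h\\\ell>y}}\frac1\ell\le\sum_{y<\ell\le L}\frac1\ell+\frac1{\log L}=o(1).
\]
These $\ell$ contribute $o(X)$.

\bigskip
\noindent{\bf 4.2. $g$ is not an $\ell$th power and $y<\ell\le x^{0.423}$}
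\medskip

\noindent Let $K=\Q(\zeta_{\ell W},g^{1/\ell})$. By Lemma \ref{kummer}, we have $n_K=\ell(\ell-1)\varphi(W)$ and $\log(\delta_Kx)=O(x^{1/13})$. A prime counted by $A_\ell$ does not divide $g\ell W$, so it is unramified in $K$. Its Frobenius element is trivial on $\Q(\zeta_\ell,g^{1/\ell})$ and sends $\zeta_W$ to $\zeta_W^a$. These two conditions determine the automorphism. They are invariant under conjugation, so it is central. Lemma \ref{cheb} (ii) gives
\[
A_\ell\le\frac X{\ell(\ell-1)}+O\bigl(x^{1/2+1/13}\bigr).
\]
As $0.423+1/2+1/13<1$, these $\ell$ contribute $O(X/y)+o(X)=o(X)$.

\bigskip
\noindent{\bf 4.3. $x^{0.423}<\ell\le x^{0.539}$}
\medskip

\noindent For $\ell\le x^{0.499}$ we apply Lemma \ref{cheb} (ii) to $\Q(\zeta_{\ell W})$ and get $A_\ell\le X/(\ell-1)+O(\sqrt x\,L)$. The errors add up to $O(x^{0.999}L)=o(X)$. By Lemma \ref{classical} (i), this part of the range contributes at most
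\[
\Bigl(\log\frac{499}{423}+o(1)\Bigr)X\le\bigl(0.166+o(1)\bigr)X.
\]
For $\ell>x^{0.499}$, Lemma \ref{classical} (ii) gives
\[
A_\ell\le\frac{2x}{\varphi(W)(\ell-1)\log\bigl(x/(\ell W)\bigr)}=\frac{(2+o(1))X}{\ell\,\bigl(1-(\log\ell)/L\bigr)}.
\]
By Lemma \ref{classical} (i) and partial summation, this part contributes at most $(0.321+o(1))X$, because
\[
2\int_{0.499}^{0.539}\frac{dt}{t(1-t)}=2\log\frac{539\cdot501}{461\cdot499}<0.321.
\]

\bigskip
\noindent{\bf 4.4. $\ell>x^{0.539}$}
\medskip

\noindent For $p\le x$, the number $I(p)$ has at most one prime factor of this size. If it has one, then $\ord_p(g)<x^{0.461}$, so $p$ divides $\prod_{1\le m\le x^{0.461}}(g^m-1)$. This product has $O(x^{0.922}\log g)$ prime factors. As $0.922+1/13<1$, these $\ell$ contribute $o(X)$.

\medskip

Subtracting the four contributions from (\ref{start}) leaves at least
\[
\bigl(0.5-0.166-0.321-o(1)\bigr)X=\bigl(0.013-o(1)\bigr)X
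\]
primes $p\le x$ with $I(p)=1$. Since $X=x^{1-o(1)}$, Proposition \ref{uniform} follows.\qed

\begin{proof}[Proof of Theorem \ref{general}]
Consider a permutable prime in base $g$ that is not a repunit and has $n\ge3\max\{1,x_0,(\log g)^{13}\}$ digits. Proposition \ref{uniform} and (\ref{key}) give
\[
(n/3)^{9/10}\le2\sqrt n\,\log n+3n^{1/13},
\]
so $n$ is bounded by an absolute constant. Hence in all cases $n\le\max\{C_0,3(\log g)^{13}\}$ with an absolute constant $C_0$. Since $\log g\ge\log2$, the theorem follows.
\end{proof}

\end{document}
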